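\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand\smod[1]{\ \left(\operatorname{mod} #1\right)}

\numberwithin{equation}{section}

\title[Computing the parity of partition numbers]{On computing the parity of partition numbers faster than by Rademacher's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition number $p(n)$ has on the order of $n^{1/2}$ digits, and Rademacher's formula computes it in essentially that time. No faster method seems to have been known even for its parity. We give a deterministic algorithm which, from a factorization $24n-1=ab$, finds the parity of $p(n)$ in time $O(\max(a,b)^{2/3+\eps})$. This is $O(n^{1/3+\eps})$ for a positive proportion of all $n$, and it saves a fixed power of $n$ for more than $71\%$ of them. The proof combines the structure of the Igusa tower in characteristic $2$, as made explicit by Wang, with an evaluation algorithm of Umans.
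\end{abstract}

\maketitle

\section{Introduction}
The partition function $p(n)$ counts the ways of writing $n$ as an unordered sum of positive integers. How quickly it can be computed is one of the oldest questions about it. Euler's generating function gives all of $p(0),\dots,p(n)$ modulo a fixed integer in time $n^{1+o(1)}$ (see \cite{Calkin}). For a single value one does far better with the series of Hardy, Ramanujan \cite{HR} and Rademacher \cite{Rademacher},
\[p(n)=\frac{2\pi}{(24n-1)^{3/4}} \sum_{k=1}^\infty \frac{A_k(n)}{k}I_{3/2}\left(\frac{\pi\sqrt{24n-1}}{6k}\right),\]
in which $A_k(n)$ is a Kloosterman-type sum and $I_{3/2}$ a Bessel function. Johansson \cite{Johansson} showed that it yields $p(n)$ in time $n^{1/2+o(1)}$. This is optimal, since $p(n)$ has $\asymp n^{1/2}$ digits.

Arithmetic questions, such as the conjecture of Parkin and Shanks \cite{PS} that $p(n)$ is odd half of the time, concern only a residue of $p(n)$. For a residue, the number of digits is no obstruction, and one may hope that an algebraic method is faster. Bruinier and Ono \cite{BO} found an algebraic formula, which expresses $(24n-1)p(n)$ as a trace of singular moduli. However, by the irreducibility theorem of Mertens and Rolen \cite{MR}, the primitive summands have degree $h(1-24n)=n^{1/2+o(1)}$, and the algorithm which Bruinier, Ono, and Sutherland \cite{BOS} based on this formula is slower than Rademacher's series. Moreover, Radu \cite{Radu} proved that there are no Ramanujan-type congruences modulo $2$, so there is no arithmetic progression on which the parity comes for free. To our knowledge, on no set of positive density was the parity of $p(n)$ known to be computable in time $O(n^{1/2-\delta})$ with $\delta>0$. For the parity of the prime counting function, the corresponding square-root barrier was broken by Tao, Croot, and Helfgott \cite{TCH}.

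In this paper, we break the barrier for the majority of all $n$. Throughout, time is counted in bit operations on a random access machine.

\begin{theorem}\label{main}
For every $\eps>0$ there is a deterministic algorithm which, given positive integers $a,b$ with $ab=24n-1$, computes the parity of $p(n)$ in time
\[O\left(\max(a,b)^{\frac23+\eps}\right).\]
\end{theorem}

\begin{corollary}\label{density}
Let $\frac13<\alpha<\frac12$ and $\eps>0$. There is a deterministic algorithm which computes the parity of $p(n)$ from $n$, and which runs in time $O(n^{\alpha+\eps})$ for all $n$ in a set of positive density. For $\alpha\geq\frac49$, this density can be taken to be $1+\log\frac{3\alpha}2$.
\end{corollary}

For example, the exponent $\alpha=\frac49$ is attained for more than $59\%$ of all $n$, and $\alpha=0.499$ for more than $71\%$. The method also produces complete tables in essentially optimal time with sublinear memory.

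\begin{corollary}\label{table}
For every $\eps>0$, the pairs $(n,p(n)\bmod 2)$ with $n\leq x$ can be listed, in some order, in time $O(x^{1+\eps})$ using $O(x^{2/3+\eps})$ bits of working memory.
\end{corollary}

\begin{remark*}
We do not obtain an improvement for every $n$. If $24n-1$ has a prime factor larger than $n^{3/4}$, then Theorem \ref{main} gains nothing over Rademacher's series. The proof is also specific to the modulus $2$. The implied constants grow quickly as $\eps\to0$, and we make no claim about practical running times.
\end{remark*}

The closest earlier work is that of Wang \cite{Wang1,Wang2}, who proved that $p(n)$ takes each parity for $\gg x^{4/5}/\log x$ integers $n\leq x$. We use two facts from his work. The first is that modulo $2$, the generating function of $p(n)$ admits Hecke operators of integral weight. This makes $p(n)$ essentially the $b$th coefficient of a modular function $F_a=q^{-a}+O(q)$. The second is that the parts of such a function in the residue classes modulo a power of two $B$ are conjugate algebraic functions with controlled poles.

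We take $B\approx\max(a,b)^{1/3}$. Then only about $B^2$ exponents up to $b$ lie in the class of $b$, and the corresponding part of $F_a$ is an algebraic function with $O(B^2)$ poles. The task is to compute with such a function in time close to $B^2$, although $F_a$ itself is a polynomial of degree about $B^3$ in the generating function. We first extrapolate functions which have small poles at every cusp. We then run that algorithm backwards to find the initial coefficients of $F_a$. Finally, we remove the one large pole of $F_a$ with the help of a short chain of auxiliary functions.

The paper is organized as follows. In Section \ref{Prelim} we collect the results of Wang and the tools from computer algebra which we need. The algorithm is constructed in Section \ref{Alg}.

\section{Preliminaries}\label{Prelim}

\subsection{Hecke operators modulo $2$}
All $q$-series in this paper have coefficients in $\F_2$. By Euler's pentagonal number theorem, the series
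\[D:=\sum_{\substack{k\geq1\\ \gcd(k,6)=1}}q^{k^2}\qquad\text{and}\qquad M:=\sum_{n\geq0}p(n)q^{24n-1}\]
satisfy $DM=1$. Since $M=q^{-1}+\dots$, for every $m\geq1$ there is a unique element of $\F_2[M]$ of the form
\[F_m=q^{-m}+\sum_{k\geq1}c(m,k)q^k.\]
For $m$ coprime to $6$, define the Hecke operator $T_m$ by
\[T_m\sum_k\beta(k)q^k:=\sum_k\ \sum_{e\mid\gcd(m,k)}\beta\left(\frac{mk}{e^2}\right)q^k.\]
Wang shows that $T_\ell$ preserves $\F_2[M]$ for every prime $\ell\geq5$ (see \cite{Wang2}, Lemma 2.1). The reason is that $M$ is the reduction of the modular function $j(3\tau)^{1/3}$. By the usual Hecke relations, every $T_m$ then preserves $\F_2[M]$. We record the following consequences, the second of which is the classical symmetry of Faber polynomials.

\begin{lemma}\label{Faber}
\begin{enumerate}
\item We have $c(m,k)=0$ unless $k\equiv-m\smod{24}$.
\item If $m$ and $k$ are odd, then $c(m,k)=c(k,m)$.
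\item If $ab=24n-1$, then
\[p(n)\equiv\sum_{\substack{e\mid\gcd(a,b)\\ e\text{ squarefree}}}c\left(\frac ae,\frac be\right)\smod 2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All exponents of $M^i$ are $\equiv-i\smod{24}$, so this follows from the uniqueness of $F_m$.

(2) For $i\geq0$ the residue of $M^i\,dM$ vanishes, as one sees by lifting $M$ to $\mathbb Z((q))$. Hence so does the residue of $F_k\,dF_m$, which is $kc(m,k)-mc(k,m)$.

(3) We have $T_aM=q^{-a}+O(q)$, and therefore $T_aM=F_a$. Comparing the coefficients of $q^b$ and applying M\"obius inversion gives the claim.
\end{proof}

\subsection{The Igusa tower}
For a power of two $C$ and an integer $b$, we define the \emph{section} of a series by
\[S_{b,C}\sum_k\beta(k)q^k:=\sum_{k\equiv b\smod C}\beta(k)q^k.\]
Let $K:=\F_2(M)$. The following theorem (see \cite{Wang2}, Lemmas 2.4 and 2.5) is an explicit description of the Igusa tower in characteristic $2$.

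\begin{theorem}[Wang]\label{tower}
There are fields $K=L_8\subset L_{16}\subset L_{32}\subset\dots\subset\F_2((q))$ and an automorphism $\sigma$ of their union such that the following hold for every power of two $C\geq8$.
\begin{enumerate}
\item The extension $L_C/K$ is cyclic of degree $C/8$, and $\sigma$ generates its Galois group.
\item If $f\in\F_2[M]$ or $f=D$, then $S_{b,C}f\in L_C$ and $\sigma(S_{b,C}f)=S_{9b,C}f$. Moreover, $M^{C^2}S_{b,C}f$ is integral over $\F_2[M]$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Wang states (2) for $C\geq16$ and $f\in\F_2[M]$, with the smaller exponent $C^2/8-C$. The case $C=8$ is trivial, and the case $f=D$ follows from $S_{b,C}D=M^{-C}S_{b,C}(M^{C-1})$.
\end{remark*}

Note that $9$ has order $C/8$ modulo $C$, and that its powers run through the classes which are $\equiv1\smod8$. We set $\theta_{b,C}:=S_{b,C}D$. If $b\equiv1\smod8$, then $b\equiv k^2\smod C$ for some $0<k<2C$ coprime to $6$. Thus $\theta_{b,C}$ is non-zero, of $q$-order less than $4C^2$.

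\subsection{Linear algorithms}\label{linear}
From now on we fix an integer $r\geq1$, let $d\geq64$ be a variable power of two, and put
\[B:=8d^r.\]
We write $O^*(Y)$ for a quantity bounded by $C(r)d^cY$, where the exponent $c$ does \emph{not} depend on $r$. This absorbs fixed powers of $\log B$. When the notation occurs in a hypothesis, the constants in the conclusion may depend on those in the hypothesis. Since $d\leq B^{1/r}$, the factor $d^c$ will be negligible for large $r$.

By a \emph{linear algorithm} we mean one which first builds, without looking at its input vector, a circuit consisting of additions in $\F_2$, and then applies this circuit to the input. Its \emph{cost} is the total time for both steps. The standard fast algorithms for the following tasks are linear, and their cost is quasi-linear in the size of the data (see \cite{GG}, Chapters 8--10):
\begin{itemize}
\item multiplication or division by a fixed truncated series;
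\item evaluation of a polynomial in one variable at fixed points of a finite commutative $\F_2$-algebra;
\item interpolation at fixed points of a finite field of characteristic $2$.
\end{itemize}

We need the simplest case of the transposition principle (see e.g. \cite{BLS}).

\begin{lemma}\label{transpose}
If a linear algorithm of cost $Y$ evaluates the linear form $(\lambda_1,\dots,\lambda_H)\mapsto\sum_k\gamma_k\lambda_k$, then all the $\gamma_k$ can be computed in time quasi-linear in $Y+H$.
\end{lemma}
\begin{proof}
The coefficient $\gamma_k$ is the parity of the number of paths in the circuit from the $k$th input to the output. One backward pass finds this parity for every node.
\end{proof}

Let $\mathcal R_\nu$ be the space of polynomials over $\F_2$ in $\nu$ variables which have degree at most $d$ in each variable. The next result is due to Umans \cite{Umans} (see also \cite{KU}). We include his argument, since we need to know that the algorithm is linear.

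\begin{lemma}[Umans]\label{compose}
Let $\nu$ be bounded in terms of $r$, and let $RN=O^*(B^2)$. Fix $R$ tuples, each consisting of $\nu$ Laurent polynomials over $\F_2$ in one variable with exponents in $[-N,N]$. Then there is a linear algorithm of cost $O^*(d^\nu+RN)$ which takes $\Psi\in\mathcal R_\nu$ to its values at these $R$ tuples.
\end{lemma}
\begin{proof}
Let $h$ be the least power of two exceeding $\nu^2d+1$, and let $\F$ be the smallest extension of $\F_h$ with more than $2\nu dN+1$ elements. Each output can be interpolated from its values at $2\nu dN+1$ points of $\F^\times$. It therefore suffices to evaluate $\Psi$ at $O^*(RN)$ known points $(\alpha_0,\dots,\alpha_{\nu-1})\in\F^\nu$.

Let $\gamma$ generate $\F_h^\times$, and put $A:=\F[Z]/(Z^{h-1}-\gamma)$, so that $Z^{h^i}=\gamma^iZ$ in $A$. For each point choose $\phi=\sum_{k<\nu}e_kZ^k\in\F[Z]$ with $\phi(\gamma^i)^{h^i}=\alpha_i$ for $0\leq i<\nu$. In $A$ we have
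\[\phi^{h^i}=\phi_i:=\sum_{k<\nu}e_k^{h^i}\gamma^{ik}Z^k,\]
and the polynomial $\phi_i$ satisfies $\phi_i(1)=\alpha_i$. Now set
\[\Psi^*(T):=\Psi\left(T,T^h,\dots,T^{h^{\nu-1}}\right).\]
The polynomial $\Psi(\phi_0,\dots,\phi_{\nu-1})$ has degree less than $h-1$, so it is the reduced representative of $\Psi^*(\phi)\in A$. Its value at $Z=1$ is $\Psi(\alpha_0,\dots,\alpha_{\nu-1})$. Hence we only have to evaluate a polynomial in one variable, of degree less than $h^\nu=O^*(d^\nu)$, at $O^*(RN)$ fixed points of $A$.
\end{proof}

We apply Lemma \ref{compose} to Laurent series $y_i$ in a variable $Q$ by truncating them. If no monomial of $\mathcal R_\nu$ in the $y_i$ has a pole of order greater than $E$, then $\Psi(y_0,\dots,y_{\nu-1})$ modulo $Q^N$ depends only on the $y_i$ modulo $Q^{N+E}$. We also need to solve the inverse problem for principal parts. Here and below, $\ord$ denotes the order in $Q$.

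\begin{lemma}\label{radix}
Let $k\geq1$ with $d^k=O^*(B^2)$, and fix $w_0,\dots,w_{k-1}\in\F_2((Q))$ with $\ord w_i=-d^i$, known modulo $Q^{2d^k}$. There is a linear algorithm of cost $O^*(d^k)$ which takes a series $z$ with $\ord z\geq-d^k$, given modulo $Q$, to a polynomial $\Psi\in\mathcal R_k$ with
\[z-\Psi(w_0,\dots,w_{k-1})=O(Q).\]
\end{lemma}
\begin{proof}
For $k=1$, subtract powers of $w_0$ one at a time. For $k>1$, perform the following step for $e=d-1,d-2,\dots,0$. Before the step we have $\ord z\geq-(e+1)d^{k-1}$. By recursion we find $\Psi_e\in\mathcal R_{k-1}$ with
\[zw_{k-1}^{-e}-\Psi_e(w_0,\dots,w_{k-2})=O(Q).\]
We compute $\Psi_e(w_0,\dots,w_{k-2})$ modulo $Q^{d^k}$ by Lemma \ref{compose}, and replace $z$ by $z-w_{k-1}^e\Psi_e(w_0,\dots,w_{k-2})$, which has order greater than $-ed^{k-1}$. At the end, $\Psi:=\sum_e\Psi_eY_{k-1}^e$ is as required, where $Y_{k-1}$ denotes the last variable.

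The cost $t_k$ satisfies $t_k\leq dt_{k-1}+O^*(d^k)$. Hence $t_k=O^*(kd^k)$, and $k$ is bounded in terms of $r$.
\end{proof}

In particular, suppose that $\ord w=-1$ and take $w_i=w^{d^i}$. A polynomial in $w$ is determined by its expansion modulo $Q$. Lemma \ref{radix} recovers a polynomial of degree at most $N=O^*(B^2)$ from this expansion at cost $O^*(N)$.

\section{Computing the parity of $p(n)$}\label{Alg}
We now work in the field $L_B$. Put
\[G:=\Gal(L_B/K),\qquad Q:=q^B,\qquad u:=M^B=M(Q),\]
so that $|G|=d^r$ and $\ord u=-1$. A series supported on one class modulo $B$ is always stored as a power of $q$ times a series in $Q$.

For an integer $s\geq0$, let $\Lambda_s$ be the set of all $z\in L_B$ such that $u^sz$ is integral over $\F_2[M]$ and
\[gz\in Q^{-s}\F_2[[Q]]\qquad\text{for all }g\in G.\]
One should think of the conjugates $gz$ as the expansions of $z$ at the cusps. Each $\Lambda_s$ is a $G$-stable vector space, and $\Lambda_s\Lambda_t\subset\Lambda_{s+t}$.

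\begin{lemma}\label{size}
\begin{enumerate}
\item Every element of $\Lambda_s\cap K$ is a Laurent polynomial in $u$ with exponents in $[-s,s]$.
\item If $0\neq z\in\Lambda_s$, then $\ord z\leq sB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $z\in\Lambda_s\cap K$, then $u^sz$ is a polynomial in $M$, since $\F_2[M]$ is integrally closed. It lies in $\F_2((Q))$, so its degree is divisible by $B$. Subtracting a power of $u$ and repeating, we see that it is a polynomial in $u$. As such, it has degree at most $2s$.

(2) The norm $\prod_ggz$ is a non-zero element of $\Lambda_{s|G|}\cap K$, so it has order at most $s|G|$ by (1). Each factor has order at least $-s$, whence $\ord z\leq2s|G|\leq sB$.
\end{proof}

We require two families of theta products. The first moves sections into $\F_2((Q))$. For odd $b$, let $e\in\{1,3,5,7\}$ be its residue modulo $8$, and set
\[\kappa_b:=\theta_{1,B}^{e-1}\,\theta_{b-e+1,B}.\]
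The conjugate $\sigma^i\kappa_b$ is a non-zero power series of $q$-order less than $28B^2$, supported on the class $9^ib$ modulo $B$. For $f\in\F_2[M]$ we define $[f]_b:=\kappa_{-b}\,S_{b,B}f$. By Theorem \ref{tower}, the element $u^{8B}[f]_b$ is integral over $\F_2[M]$, and
\begin{gather}\label{conj}
\sigma^i[f]_b=\sigma^i(\kappa_{-b})\,S_{9^ib,B}f\in\F_2((Q)).
\end{gather}

The second family generates the tower. For $0\leq i\leq r$ let $G_i:=\Gal(L_B/L_{8d^i})$, so that each step of the chain $G=G_0\supset\dots\supset G_r=\{1\}$ has index $d$. For $1\leq i\leq r$ we set
\[y_i:=\left(\theta_{1,C}\,\theta_{1,C/2}^6\,\theta_{-7,C/2}\right)^{2B/C},\qquad\text{where }C=8d^i.\]

\begin{lemma}\label{generators}
We have $y_i\in\Lambda_{16B}$, all conjugates of $y_i$ lie in $\F_2[[Q]]$, and the stabilizer of $y_i$ in $G$ is $G_i$.
\end{lemma}
\begin{proof}
The product in parentheses and its conjugates are power series in $q^{C/2}$. Raising to the power $2B/C$ replaces $q^{C/2}$ by $Q$. The product becomes integral after multiplication by $M^{8C^2}$, so $u^{16C}y_i$ is integral.

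Clearly $y_i\in L_C$. The non-trivial automorphism of $L_C/L_{C/2}$ sends $\theta_{1,C}$ to $\theta_{1+C/2,C}\neq\theta_{1,C}$ and fixes the other factors. Hence $y_i\notin L_{C/2}$. Every proper subfield of $L_C$ containing $K$ lies in $L_{C/2}$, so $K(y_i)=L_C$.
\end{proof}

Any one conjugate of $\kappa_b$ or $y_i$ can be computed modulo $Q^N$ in time $O^*(N)$, for $B\leq N=O^*(B^2)$, by listing squares and multiplying at most eight series.

Our first step passes from short expansions at all cusps to a long expansion at one cusp. It uses Lagrange interpolation along the tower, in a form familiar from the theory of triangular sets \cite{DS}.

\begin{proposition}\label{extrapolate}
Let $s=O^*(B)$ and $N=O^*(B^2)$, and put $s':=s+16rdB$. There is a linear algorithm of cost $O^*(B^2)$ which, for $z\in\Lambda_s$, takes the expansions of all the conjugates $gz$ modulo $Q^{s'+1}$ to the expansion of $z$ modulo $Q^N$.
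\end{proposition}
\begin{proof}
We let $G$ act on polynomials through their coefficients, and define
\[\Phi_i(Y_i):=\prod_{\substack{g\in G_{i-1}/G_i\\ g\neq1}}(Y_i-gy_i)\qquad(1\leq i\leq r).\]
Starting from $\Psi_r:=z$, we set
\begin{gather}\label{trace}
\Psi_{i-1}:=\sum_{g\in G_{i-1}/G_i}g\big(\Phi_i(Y_i)\Psi_i\big).
\end{gather}
Thus $\Psi_i$ is a polynomial in $Y_{i+1},\dots,Y_r$, of degree less than $d$ in each variable, whose coefficients are fixed by $G_i$. For $g\neq1$ in $G_{i-1}/G_i$, the polynomial $g\Phi_i$ vanishes at $y_i$. Substituting $Y_i=y_i$ in \eqref{trace} therefore gives $\Phi_i(y_i)\Psi_i$, and by induction
\begin{gather}\label{Lagrange}
\Psi_0(y_1,\dots,y_r)=z\,\mathfrak d,\qquad\mathfrak d:=\prod_{i=1}^r\Phi_i(y_i).
\end{gather}
By Lemma \ref{generators}, we have $0\neq\mathfrak d\in\Lambda_{16rdB}$, and the coefficients of $\Psi_0$ lie in $\Lambda_{s'}\cap K$.

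We first compute all conjugates of $\Psi_r,\dots,\Psi_0$ modulo $Q^{s'+1}$ from \eqref{trace}. No precision is lost, because the coefficients of the $g\Phi_i$ are power series. The polynomial $\Psi_i$ has $d^i$ conjugates, each with $d^{r-i}$ coefficients. Hence each of the $r$ steps takes $O^*(B)$ multiplications by fixed series of length $O^*(B)$.

By Lemma \ref{size} (1), the $d^r$ coefficients of $u^{s'}\Psi_0$ are polynomials in $u$ of degree at most $2s'$. We know them modulo $Q$, so Lemma \ref{radix} recovers each of them exactly at cost $O^*(B)$.

Finally, let $k$ be minimal with $d^k>2s'$, and write the exponents of $u$ in base $d$. This exhibits $u^{s'}\Psi_0(y_1,\dots,y_r)$ as the value of an element of $\mathcal R_{r+k}$ at
\[\left(y_1,\dots,y_r,u,u^d,\dots,u^{d^{k-1}}\right).\]
Here $d^{r+k}=O^*(B^2)$, and $\ord\mathfrak d=O^*(B^2)$ by Lemma \ref{size} (2). Lemma \ref{compose} thus gives this value modulo $Q^{N+\ord\mathfrak d}$ at cost $O^*(B^2)$. By \eqref{Lagrange}, dividing by $u^{s'}\mathfrak d$ yields $z$ modulo $Q^N$. Every step is a linear algorithm.
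\end{proof}

Proposition \ref{extrapolate} computes distant coefficients of functions with a small pole. By symmetry, its transpose computes early coefficients of functions with a large pole. This step is modeled on Shoup's passage from modular composition to power projection \cite{Shoup}.

\begin{proposition}\label{row}
Let $m\leq B^3$ be odd and positive, and let $H=O^*(B^2)$. Then the coefficients $c(m,k)$ for $k\leq H$ can be computed in time $O^*(B^2)$.
\end{proposition}
\begin{proof}
By Lemma \ref{Faber} (1), only odd $k$ matter. For a vector $(\lambda_k)$ indexed by the odd $k\leq H$, put $f:=\sum_k\lambda_kF_k$. By Lemma \ref{Faber} (2), the coefficient of $q^m$ in $f$ is
\[\sum_k\lambda_kc(k,m)=\sum_k\lambda_kc(m,k).\]
In view of Lemma \ref{transpose}, it suffices to evaluate this linear form by a linear algorithm of cost $O^*(B^2)$.

We have $[f]_m\in\Lambda_s$ with $s:=8B+\lceil H/B\rceil$. Let $s'$ be as in Proposition \ref{extrapolate}. Since $f=\sum_k\lambda_kq^{-k}+O(q)$, Lemma \ref{radix}, applied in the variable $q$ with $w_i=M^{d^i}$, expresses $f$ as a polynomial in $M$. Lemma \ref{compose} then gives $f$ modulo $q^{B(s'+1)}$. By \eqref{conj}, we obtain from this all conjugates of $[f]_m$ modulo $Q^{s'+1}$.

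Now Proposition \ref{extrapolate} gives $[f]_m$ modulo $Q^{2B^2}$. Dividing by $\kappa_{-m}$, we find $S_{m,B}f$ modulo $q^{2B^3-28B^2}$, and this includes the coefficient of $q^m$. Each step is linear and costs $O^*(B^2)$.
\end{proof}

It remains to reach the distant coefficients of a function with a large pole. The key point is that after taking a section, the large pole occurs at only one cusp. For odd $m>0$ we set
\[z_m:=[F_m]_{-m}=\kappa_m\,S_{-m,B}F_m.\]
The only term of $F_m$ with a negative exponent is $q^{-m}$, and $9^im\not\equiv m\smod B$ for $0<i<|G|$. Hence \eqref{conj} shows that
\begin{gather}\label{onepole}
\ord z_m\geq-\frac mB,\qquad gz_m\in\F_2[[Q]]\quad\text{for }g\neq1.
\end{gather}
Proposition \ref{extrapolate} cannot be applied to $z_m$ directly, as this pole may have order about $B^2$. We cancel it with a polynomial of small degree in functions of the same kind.

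\begin{proposition}\label{section}
Let $m\leq B^3$ be odd and positive, and let $b\equiv-m\smod8$. Then all the coefficients $c(m,k)$ with $k\leq B^3$ and $k\equiv b\smod B$ can be computed in total time $O^*(B^2)$.
\end{proposition}
\begin{proof}
Choose $g_0=\sigma^i$ with $-9^im\equiv b\smod B$. By \eqref{conj} we have
\[g_0z_m=g_0(\kappa_m)\,S_{b,B}F_m,\]
so it suffices to compute $g_0z_m$ modulo $Q^{2B^2}$. We define
\[w_0:=u,\qquad w_k:=z_{1+Bd^k}\quad(1\leq k\leq2r),\qquad w_{2r+1}:=z_m.\]
All the indices $1+Bd^k$ here are at most $B^3$. Since $\kappa_{1+Bd^k}=\theta_{1,B}=q+\dots$, we have $\ord w_k=-d^k$ for $k\leq2r$. Moreover, $\ord w_{2r+1}\geq-B^2\geq-d^{2r+1}$, because $d\geq64$. Put
\[s:=16rdB,\qquad E:=2d^{2r+1},\qquad N_k:=2B^2+2s+(2r+2-k)E.\]
No monomial of $\mathcal R_{2r+1}$ in $w_0,\dots,w_{2r}$, and no conjugate of such a monomial, has a pole of order greater than $E$.

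By Proposition \ref{row} and \eqref{conj}, we can compute all conjugates of all the $w_k$ modulo $Q^{2s+d+1}$ in time $O^*(B^2)$. We call these the short expansions. We now compute $w_k$ and $g_0w_k$ modulo $Q^{N_k}$, successively for $k=0,1,\dots,2r+1$. The case $k=0$ is the inversion of the series $D(Q)$.

Let $k\geq1$. The short expansion of $w_k$ contains its principal part, and we know $w_0,\dots,w_{k-1}$ modulo $Q^{N_{k-1}}$, where $N_{k-1}\geq2d^k$. So Lemma \ref{radix} provides $\Psi\in\mathcal R_k$ such that
\[\rho:=w_k-\Psi(w_0,\dots,w_{k-1})=O(Q).\]
We claim that $\rho\in\Lambda_s$. For $g\neq1$, the only one of the $gw_i$ with a pole is $gw_0=u$, by \eqref{onepole}. Hence $\ord g\rho\geq-d$. Furthermore, $w_0$ and all the $u^{8B}w_i$ are integral over $\F_2[M]$, and $\Psi$ has total degree at most $2rd$ in $w_1,\dots,w_{k-1}$. Hence $u^s\rho$ is integral, which proves the claim.

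Next, we use Lemma \ref{compose} twice, noting that $d^k=O^*(B^2)$.
\begin{itemize}
\item For $g\in\{1,g_0\}$ we compute $\Psi(gw_0,\dots,gw_{k-1})$ modulo $Q^{N_k}$. The arguments are known modulo $Q^{N_k+E}$, and they form at most two tuples of length $O^*(B^2)$.
\item For all $g\neq1$ we compute $\Psi(gw_0,\dots,gw_{k-1})$ modulo $Q^{2s+1}$. Here the poles have order at most $d$, so the short expansions suffice. They form fewer than $B$ tuples of length $O^*(B)$.
\end{itemize}
Subtracting these values from the short expansions of $w_k$ gives all conjugates of $\rho$ modulo $Q^{2s+1}$. Since $s'=2s$, Proposition \ref{extrapolate} applies to both $\rho$ and $g_0\rho$, and yields them modulo $Q^{N_k}$. Adding back the two long values of $\Psi$, we obtain $w_k$ and $g_0w_k$ modulo $Q^{N_k}$.

There are $2r+2$ stages, and each takes time $O^*(B^2)$. The last one gives $g_0z_m$ to the required precision.
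\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{section} takes time at most $C(r)d^cB^2\leq C(r)B^{2+c/r}$, with $c$ independent of $r$. We fix $r>c/\eps$, and let $d\geq64$ be the least power of two for which $B^3\geq\max(a,b)$. Then $B\ll_\eps\max(a,b)^{1/3}$.

We factor $\gcd(a,b)$ by trial division and apply Lemma \ref{Faber} (3). For each common divisor $e$ of $a$ and $b$ we have $ab/e^2\equiv-1\smod8$, and so $b/e\equiv-a/e\smod8$. Proposition \ref{section} therefore computes $c(a/e,b/e)$ in time $O(B^{2+\eps})$. There are $O(B^\eps)$ such divisors, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Put $X:=24n-1$ and $\vartheta:=3\alpha/2>1/2$. The deterministic method of Pollard and Strassen factors $X$ in time $O(n^{1/4+\eps})$ (see \cite{GG}, Section 19.3). If $X$ has a divisor in $[X^{1-\vartheta},X^\vartheta]$, then Theorem \ref{main} gives the parity of $p(n)$ in time $O(n^{\alpha+\eps})$. Otherwise we use Rademacher's series.

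Such a divisor exists if all prime factors of $X$ are at most $X^{2\vartheta-1}$, as one sees by multiplying them together until the product first reaches $X^{1-\vartheta}$. If $\vartheta\geq2/3$, it is enough that all prime factors are at most $X^\vartheta$. Indeed, either one of them is at least $X^{1-\vartheta}$, or the same procedure stops below $X^{2-2\vartheta}\leq X^\vartheta$.

By Dickman's theorem, which also holds in a fixed arithmetic progression (see \cite{HT}), the $n$ for which $X$ has no prime factor exceeding $X^\beta$ have positive density for every $\beta>0$. For $1/2\leq\beta\leq1$, this density is $1+\log\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{table}]
Choose $r$ as above and $B\ll_\eps x^{1/3}$ with $B^3\geq24x$. We have $F_1=M$, so $c(1,24n-1)$ is the parity of $p(n)$ for $n\geq1$. We apply Proposition \ref{section} with $m=1$ to each of the $B/8$ classes $b\equiv-1\smod8$ modulo $B$ in turn. Each application takes time and memory $O(B^{2+\eps})$, and the memory can be reused.
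\end{proof}

\end{document}
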